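\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{known}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Aut}{Aut}

\title[The exact degree of higher generation]{The exact degree of higher generation for groups acting on Cohen--Macaulay complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ act on a $d$-dimensional simplicial complex $X$ with a facet as fundamental domain. Br\"uck proved that if $X$ is homotopy Cohen--Macaulay, then the stabilisers of the $k$-faces of that facet are $(d-k)$-generating. We replace his hypothesis by a strictly weaker one which is necessary and sufficient. Under it we treat every family of face stabilisers, and determine its exact degree of generation and the integral homology of its coset complex. When $X$ is not contractible, we classify the families whose coset complex is spherical. We also answer a question of Br\"uck by constructing a homotopy Cohen--Macaulay coset complex, for a group of order $960$, which is not shellable.
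\end{abstract}

\maketitle

\section{Introduction}

For a family $\mathcal H$ of subgroups of a group $G$, the \emph{coset complex} $\CC(G,\mathcal H)$ is the nerve of the covering of $G$ by the cosets $gH$ with $H\in\mathcal H$. Following Abels and Holz \cite{AH}, the family is \emph{$m$-generating} if this complex is $(m-1)$-connected. Thus $1$-generation is generation, and $2$-generation means that $G$ is the amalgam of the subgroups along their intersections.

A space is \emph{$m$-spherical} if it is homotopy equivalent to a (possibly trivial) wedge of $m$-spheres. A $d$-dimensional simplicial complex is \emph{Cohen--Macaulay (CM) over $\Z$} if $\rH_i(\lk\rho)=0$ for all $i<d-|\rho|$ and all simplices $\rho$, including the empty one. It is \emph{homotopy CM} if every $\lk\rho$ is $(d-|\rho|-1)$-connected. Homology is integral, and $\rH_{-1}$ of the empty space is $\Z$.

Throughout, $G$ acts on a simplicial complex $X$ of dimension $d\geq0$, and a facet $C$ is a fundamental domain: every orbit of simplices contains exactly one face of $C$. Neither $G$ nor $X$ need be finite. Let $I$ be the vertex set of $C$, let $G_F$ be the stabiliser of the face $F\subseteq I$, and put $\cP_k=\{G_F:|F|=k+1\}$.

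\subsection{Previous results}
The best general result I know of is the following. It extends the theorem of Abels and Holz on groups with a BN-pair \cite[Theorem 3.3]{AH}.

\begin{known}[Br\"uck {\cite[Theorem 2.10]{Br}}]
If $X$ is homotopy CM, then for $0\leq k\leq d$ the family $\cP_k$ is $(d-k)$-generating and $\CC(G,\cP_k)$ is $(d-k)$-spherical.
\end{known}

Subfamilies of $\cP_0$ are covered by the classical rank selection theorem \cite[Theorem 11.13]{Bj}. Rowlands \cite{Ro} later characterised finite CM complexes by the homology of the complements of their skeleta, which gives a homological converse to Br\"uck's theorem. Finer information is known for special $X$. There are Davis's homology formula for Coxeter groups \cite{Da}, its analogue for the compactly supported cohomology of buildings of finite thickness \cite{DDJMO}, and the suspension splitting of polyhedral products \cite{BBCG}, which covers the case where $X$ is a join of discrete sets.

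\subsection{New results}
Let $\F$ be any nonempty set of nonempty subsets of $I$. Put
\[
\cP_\F=\{G_F:F\in\F\},\qquad \CC(\F)=\CC(G,\cP_\F).
\]
A \emph{transversal} of $\F$ is a subset of $I$ meeting every member of $\F$. We use two finite simplicial complexes, which are Alexander dual to each other:
\begin{align*}
K(\F)&=\{T\subseteq I: T\text{ is not a transversal of }\F\},\\
\Gamma(\F)&=\{S\subseteq I: S\text{ contains no member of }\F\}.
\end{align*}
For a complex $K$ on $I$ and $J\subseteq I$, write $K_J=\{T\in K:T\subseteq J\}$.

The \emph{type} of a simplex of $X$ is the face of $C$ in its orbit. Let $X_J$ be the subcomplex of simplices whose type is contained in $J$. The group $\St_J=\rH_{|J|-1}(X_J)$ is free abelian, and we denote its rank by $\beta_J$. Define
\[
\tau_X(\F)=\min\{|J|: J\text{ is a transversal of }\F\text{ and }\beta_J\neq0\},\qquad \min\emptyset=\infty .
\]
Our hypothesis is the following.
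\begin{itemize}
\item[(H)] $X$ is CM over $\Z$ and, if $d\geq2$, the family $\cP_{d-2}$ is $2$-generating.
\end{itemize}

\begin{mainthm}\label{A}
The following are equivalent, and they hold if $X$ is homotopy CM.
\begin{itemize}
\item[(a)] Condition \textup{(H)} holds.
\item[(b)] $\cP_k$ is $(d-k)$-generating for all $0\leq k\leq d$.
\item[(c)] For every $\F$ and every $m\geq0$, the family $\cP_\F$ is $m$-generating if and only if $m<\tau_X(\F)$.
\end{itemize}
If they hold and $X$ is not contractible, then $\tau_X(\F)$ is the least size of a transversal of $\F$.
\end{mainthm}

\begin{mainthm}\label{B}
Let $X$ be CM over $\Z$ and let $K=K(\F)$. Then for all $i\geq0$,
\begin{equation}\label{hom}
\rH_i(\CC(\F))\cong\bigoplus_{\emptyset\neq J\subseteq I}\St_J\otimes\rH_{i-1}(K_J).
\end{equation}
As a $\Z G$-module, the right side is the associated graded module of a finite filtration of the left side. If $\CC(\F)$ is connected, then
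\begin{equation}\label{split}
\Sigma\CC(\F)\simeq\bigvee_{\emptyset\neq J\subseteq I}\ \bigvee_{\beta_J}\Sigma^2K_J .
\end{equation}
\end{mainthm}

\begin{mainthm}\label{C}
Assume \textup{(H)}. If $\Gamma(\F)$ is CM over $\Z$, then $\CC(\F)$ is $(d-1-\dim\Gamma(\F))$-spherical. Conversely, if $X$ is not contractible and $\CC(\F)$ is $r$-spherical for some $r$, then $\Gamma(\F)$ is CM over $\Z$.
\end{mainthm}

Br\"uck's theorem is the case of Theorem \ref{C} in which $X$ is homotopy CM and $\Gamma(\F)$ is the $(k-1)$-skeleton of $C$. In that case \eqref{hom} also counts the spheres: there are $\sum_{J\neq\emptyset}\binom{|J|-1}{d-k}\beta_J$ of them.

Finally, both implications in the chain ``shellable $\Rightarrow$ homotopy CM $\Rightarrow$ (H)'' are strict, even for finite groups.

\begin{mainthm}\label{D}\leavevmode
\begin{enumerate}
\item There is a $3$-dimensional coset complex of a finite group which satisfies \textup{(H)} but is not homotopy CM.
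\item For every $d\geq2$ there is a $d$-dimensional coset complex of a finite group which is homotopy CM but not shellable. For $d=2$ one can take a group of order $960$.
\end{enumerate}
\end{mainthm}

Part (2) answers the question at the end of \cite[Section 2.3]{Br}. Part (1) also disproves the ``if'' direction of \cite[Theorem 2.12(2)]{Br} and the homotopy version of Walker's criterion \cite[Theorem 5.2]{BWW}, on which that statement rests; see Section \ref{sec:ex1}. Apart from the special cases credited above, Theorems \ref{A}--\ref{D} are to my knowledge new.

\section{A cubical model}

The model below is a cubical form of the construction used in \cite{Da,DDJMO}. We use the nerve theorem \cite[Theorem 10.6]{Bj}: if a complex is covered by subcomplexes all of whose nonempty finite intersections are contractible, then it is homotopy equivalent to the nerve of the cover. The equivalence is a natural zigzag through a homotopy colimit, so on homology it commutes with any group that permutes the cover.

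Let $X(S)$ be the set of simplices of type $S$. For $\sigma\in X(S)$ and $R\subseteq S$, let $\sigma|_R$ be the face of $\sigma$ of type $R$. Let $Q$ be the cubical complex of functions $x\colon X^{(0)}\to[0,1]$ whose support is a (possibly empty) simplex of $X$. Replacing vertices by their types gives a $G$-invariant map $p\colon Q\to[0,1]^I$.

For a simplex $\rho$ put $Q_\rho=\{x\in Q:x=1\text{ on }\rho\}$. The points of $Q_\rho$ at which some coordinate outside $\rho$ equals $1$ form a copy of $\lk\rho$, by radial projection, and $Q_\rho$ is the cone on this copy. In particular every $Q_\rho$, including $Q=Q_\emptyset$, is contractible.

A \emph{complex on $I$} will mean a nonempty collection $K$ of subsets of $I$ which is closed under taking subsets. Define
\[
D(K)=\bigl\{t\in[0,1]^I:\{i:t_i<1\}\in K\bigr\},\qquad Z(K)=p^{-1}(D(K)).
\]
The assignment $K\mapsto Z(K)$ preserves unions and intersections. For the full simplex $2^T$ on a subset $T$, the space $Z(2^T)$ is the disjoint union of the $Q_\rho$ with $\rho\in X(I\setminus T)$.

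\begin{lemma}\label{model}
We have $\CC(\F)\simeq Z(K(\F))$, equivariantly on homology. If $J\neq\emptyset$, then $X_J\simeq Z(\{T:J\not\subseteq T\})$.
\end{lemma}

\begin{proof}
The space $Z(K(\F))$ is covered by those $Q_\rho$ for which the type of $\rho$ lies in $\F$. The intersection $Q_{\rho_1}\cap\dots\cap Q_{\rho_s}$ equals $Q_{\rho_1\cup\dots\cup\rho_s}$ if the $\rho_j$ lie in a common facet, and is empty otherwise. So the nerve theorem applies.

The simplex $\rho=gF$ corresponds to the coset $gG_F=\{h\in G:\rho\subseteq hC\}$. Such cosets have a common element exactly when the simplices lie in a common facet. Hence the nerve is $\CC(\F)$, except that vertices are duplicated if distinct members of $\F$ have the same stabiliser. Duplicating members of a cover does not change the homotopy type of its nerve. If $\F$ consists of the singletons in $J$, the nerve is $X_J$.
\end{proof}

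\begin{lemma}\label{attach}
Let $T\subseteq I$ be minimal among the sets not in $K$. Then $Z(K\cup\{T\})$ is obtained from $Z(K)$ by attaching, for each $\rho\in X(I\setminus T)$, a cone on a copy of $\lk\rho$. Each of these links is a $(|T|-1)$-dimensional subcomplex of $X_T$.
\end{lemma}

\begin{proof}
We have $Z(K\cup\{T\})=Z(K)\cup Z(2^T)$. A point of $Q_\rho\subseteq Z(2^T)$ lies in $Z(K)$ if and only if one of its coordinates outside $\rho$ equals $1$.
\end{proof}

We can pass from a complex on $I$ to any larger one by such steps, adding sets in order of size. Write $K^r=\{T\subseteq I:|T|\leq r\}$ and $Z_r=Z(K^r)$. By Lemma \ref{model},
\begin{equation}\label{Zr}
Z_r\simeq\CC(G,\cP_{d-r})\quad(0\leq r\leq d),\qquad Z_r=Q\quad(r>d).
\end{equation}

We record the standard rank selection property, with a proof valid for infinite complexes.

\begin{lemma}\label{rank}
If $X$ is CM over $\Z$, then $\rH_i(X_J)=0$ for $i\neq|J|-1$.
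\end{lemma}

\begin{proof}
We may assume $J\neq\emptyset$. Let $Z=Z(\{T:J\not\subseteq T\})\simeq X_J$. By Lemma \ref{attach}, $Q$ is obtained from $Z$ by attaching cones on links of dimension at least $|J|-1$. Hence $H_i(Q,Z)=0$ for $i<|J|$. The claim follows because $Q$ is contractible and $\dim X_J=|J|-1$.
\end{proof}

\section{Homology and the suspension splitting}

Let $M_S$ be the free abelian group on $X(S)$. For $R\subseteq S$ define $\pi_{S,R}\colon M_S\to M_R$ by $\sigma\mapsto\sigma|_R$. Fix an order on $I$. The augmented chain complex of $X_S$ is $\bigoplus_{R\subseteq S}M_R$, and its differential is the usual signed sum of the maps $\pi_{R,R\setminus j}$. In particular
\[
\St_J=\bigcap_{j\in J}\ker\pi_{J,J\setminus j}\subseteq M_J,\qquad \St_\emptyset=M_\emptyset=\Z .
\]

\begin{lemma}\label{down}
If $\beta_J\neq0$ and $J'\subseteq J$, then $\beta_{J'}\neq0$.
\end{lemma}

\begin{proof}
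Let $0\neq z\in\St_J$ and $j\in J$. Sort the simplices of $z$ by their vertex $v$ of type $j$, and write $z=\sum_v v*z_v$ with $z_v\in M_{J\setminus j}$. For $i\in J\setminus j$, the equation $\pi_{J,J\setminus i}z=0$ says that $\pi_{J\setminus j,J\setminus\{i,j\}}z_v=0$ for every $v$. So all $z_v$ lie in $\St_{J\setminus j}$, and one of them is nonzero.
\end{proof}

The quotient $M_J/\St_J$ embeds in a free abelian group, so it is free. We may therefore choose a retraction $r_J\colon M_J\to\St_J$ for each $J$. Define
\[
\Phi_S\colon M_S\longrightarrow N_S:=\bigoplus_{J\subseteq S}\St_J,\qquad x\longmapsto(r_J\pi_{S,J}x)_{J\subseteq S}.
\]
These maps intertwine $\pi_{S,R}$ with the coordinate projection $N_S\to N_R$. The next lemma is an analogue of the freeness of a balanced CM face ring over its coloured parameters (see \cite{BG}) and of the Decomposition Theorem of \cite{DDJMO}.

\begin{lemma}\label{decomp}
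If $X$ is CM over $\Z$, then every $\Phi_S$ is an isomorphism.
\end{lemma}

\begin{proof}
We use induction on $|S|$; the case $S=\emptyset$ is trivial. The maps $\Phi_R$ form a chain map
\[
\bigoplus_{R\subseteq S}M_R\longrightarrow\bigoplus_{R\subseteq S}N_R,
\]
where the differential on the right is the signed sum of the projections. The right side is the direct sum, over $J\subseteq S$, of $\St_J$ tensored with a complex with basis $\{R:J\subseteq R\subseteq S\}$. Up to shift, this last complex is isomorphic to the augmented chain complex of the simplex on $S\setminus J$, so it is exact for $J\neq S$. The homology of the right side is therefore the summand $\St_S$, in the top degree.

By Lemma \ref{rank} the homology of the left side is also $\St_S$, in the top degree, and $\Phi_S$ maps it identically onto that summand. So the chain map is a quasi-isomorphism. By induction it is an isomorphism in all degrees below the top. By the five lemma it is an isomorphism in the top degree as well.
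\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $D=D(K)$ and $Z=Z(K)$.

\emph{Homology.} For $R\subseteq S\subseteq I$, let $[R,S]$ be the face of $[0,1]^I$ on which $t_i=1$ for $i\in R$ and $t_i=0$ for $i\notin S$. The cells of $Z$ over a face $[R,S]$ of $D$ are indexed by $X(S)$. Thus $C_*(Z)=\bigoplus_{[R,S]\subseteq D}M_S\otimes[R,S]$, and
\[
\partial(x\otimes[R,S])=\sum_{j\in S\setminus R}\pm\bigl(x\otimes[R\cup j,S]-\pi_{S,S\setminus j}x\otimes[R,S\setminus j]\bigr),
\]
with the same signs as in the cube.

Let $D_J=\{t\in D:t_j=0\text{ for some }j\in J\}$. The faces of $D$ not contained in $D_J$ are the $[R,S]$ with $J\subseteq S$. So Lemma \ref{decomp} gives an isomorphism of chain complexes
\begin{equation}\label{chain}
C_*(Z)\cong\bigoplus_{J\subseteq I}\St_J\otimes C_*(D,D_J).
\end{equation}
The set $\{t\in D:t|_T=0\}$ is empty if $T\notin K$. If $T\in K$, it is star-shaped about the indicator function of $I\setminus T$. Hence $D$ is contractible, and $D_J\simeq K_J$ by the nerve theorem. Therefore $H_i(D,D_J)\cong\rH_{i-1}(K_J)$. The summand $J=\emptyset$ in \eqref{chain} is the chain map induced by $p$, and passing to reduced homology removes it. Since each $\St_J$ is free, \eqref{hom} follows.

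\emph{The filtration.} Under $\Phi_S$, the sum of the $\St_J$ with $|J|\geq a$ corresponds to the $G$-invariant subgroup
\[
M_S^a=\bigcap_{R\subseteq S,\ |R|<a}\ker\pi_{S,R}.
\]
If $x\in M_S^a$, $J\subseteq S$ and $|J|=a$, then $\pi_{S,J}x\in\St_J$. So the $J$-component of $\Phi_S$ on $M_S^a$ is the equivariant map $\pi_{S,J}$. Thus the summands of \eqref{chain} with $|J|\geq a$ form a $G$-subcomplex, and its projection to the summands with $|J|=a$ is equivariant. Taking homology gives the filtration.

\emph{The splitting.} Suppose that $Z$ is connected, and let $J\neq\emptyset$ with $\beta_J\neq0$. By \eqref{hom} with $i=0$, the space $K_J$ is nonempty. So $E_J=D/D_J\simeq\Sigma K_J$ is connected. Define a cellular map
\[
q_J\colon Z\longrightarrow\bigvee_{X(J)}E_J
\]
as follows. On a closed cell indexed by $\sigma\in X(S)$, it is constant at the base point if $J\not\subseteq S$. Otherwise it is $p$ followed by the quotient map onto the copy of $E_J$ indexed by $\sigma|_J$. These definitions agree on common faces. On chains, $q_J$ sends $x\otimes[R,S]$ to $\pi_{S,J}x\otimes[R,S]$ when $J\subseteq S$, and to $0$ otherwise. As the target is connected, $q_J$ is homotopic to a based map.

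Choose a based map $\bigvee_{X(J)}S^1\to\bigvee_{\beta_J}S^1$ which induces $r_J$ on $H_1$. Smashing it with $E_J$ and composing with $\Sigma q_J$ gives
\[
\Sigma Z\longrightarrow\Bigl(\bigvee_{X(J)}S^1\Bigr)\wedge E_J\longrightarrow\bigvee_{\beta_J}\Sigma E_J .
\]
Add these finitely many maps, using the suspension coordinate, to get a map $\Sigma Z\to\bigvee_J\bigvee_{\beta_J}\Sigma E_J$. On reduced homology it induces the isomorphism given by \eqref{chain}. Both spaces are simply connected CW complexes, so the map is a homotopy equivalence. This proves \eqref{split}.
\end{proof}

\section{The degree of generation}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose first that $X$ is homotopy CM. Then it is CM over $\Z$. By Lemma \ref{attach}, the contractible space $Q$ is obtained from $Z_2$ by attaching cones on simply connected links. This changes neither $\pi_0$ nor $\pi_1$. So $Z_2$ is simply connected, and (H) holds by \eqref{Zr}.

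(a)$\Rightarrow$(c). Put $K=K(\F)$ and $\tau=\tau_X(\F)$. If $\tau<\infty$, choose a transversal $J$ with $|J|=\tau$ and $\beta_J\neq0$. By Lemma \ref{down} and minimality, no proper subset of $J$ is a transversal. So $K_J$ is the boundary of the simplex on $J$, and \eqref{hom} gives
\begin{equation}\label{nonzero}
\rH_{\tau-1}(\CC(\F))\neq0 .
\end{equation}
Hence $\cP_\F$ is not $m$-generating for any $m\geq\tau$.

Now let $m<\tau$. If $J\neq\emptyset$ and $\beta_J\neq0$, then by Lemma \ref{down} every subset of $J$ with at most $m$ elements lies in $K$. So $\rH_a(K_J)=0$ for $a\leq m-2$. By \eqref{hom}, $\rH_i(Z(K))=0$ for $i\leq m-1$. This settles the case $m\leq1$. For $m\geq2$ it suffices, by the Hurewicz theorem, to show that $Z(K)$ is simply connected.

By (H) and \eqref{Zr}, the space $Z_2$ is simply connected; this includes the case $d\leq1$. A set $T\in K^2\setminus K$ is a transversal with $|T|\leq2<\tau$, so $\beta_T=0$. By Lemma \ref{rank}, $X_T$ is a point or a tree. The links attached for $T$ in Lemma \ref{attach} are nonempty subcomplexes of $X_T$, and for $|T|=2$ they are connected because $X$ is CM. So they are contractible. It follows that the inclusion $Z(K\cap K^2)\to Z_2$ is a homotopy equivalence.

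Finally, $K$ is obtained from $K\cap K^2$ by adding sets with at least three elements. The corresponding links are connected, and attaching cones on connected subcomplexes preserves simple connectivity. So $Z(K)$ is simply connected.

(c)$\Rightarrow$(b). Every transversal of the family of all $(k+1)$-subsets of $I$ has at least $d-k+1$ elements.

(b)$\Rightarrow$(a). We only need to show that $X$ is CM over $\Z$, and we argue as in \cite{Ro}. By \eqref{Zr}, $Z_r$ is $(r-1)$-connected for all $r\geq0$. For $1\leq r\leq d+1$, Lemma \ref{attach} turns the exact sequence of the pair $(Z_r,Z_{r-1})$ into
\[
\rH_{i+1}(Z_r)\longrightarrow\bigoplus_{|\rho|=d+1-r}\rH_i(\lk\rho)\longrightarrow\rH_i(Z_{r-1}).
\]
Both outer terms vanish for $i<r-1=d-|\rho|$, as required.

For the last assertion, note that $X\simeq Z_d$ is $(d-1)$-connected. If it is not contractible, then $\beta_I\neq0$, and Lemma \ref{down} shows that $\beta_J\neq0$ for all $J$.
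\end{proof}

\section{Sphericity, and applications}

Put $K=K(\F)$, $\Gamma=\Gamma(\F)$ and $m=d-1-\dim\Gamma$. The transversals of $\F$ are the complements of the faces of $\Gamma$. So the least size of a transversal is $m+1$. The following lemma is the integral form of the argument of Eagon and Reiner \cite{ER}.

\begin{lemma}\label{ER}
$\Gamma$ is CM over $\Z$ if and only if $\rH_*(K_J)$ is free and concentrated in degree $m-1$ for every $J\neq\emptyset$.
\end{lemma}

\begin{proof}
If $\emptyset\neq J\in K$, then $K_J$ is a simplex and its reduced homology vanishes. The other nonempty sets $J$ are the sets $I\setminus S$ with $S\in\Gamma$. For these, $\lk_\Gamma S=\{R\subseteq J:J\setminus R\notin K_J\}$. Combinatorial Alexander duality \cite{BT} gives
\[
\rH_a(K_J)\cong\rH^{|J|-a-3}(\lk_\Gamma S).
\]
Here $a=m-1$ corresponds to the cohomological degree $e=\dim\Gamma-|S|$. By universal coefficients, a finite complex of dimension at most $e$ has free reduced cohomology concentrated in degree $e$ if and only if its reduced homology vanishes below degree $e$.
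\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\Gamma$ be CM over $\Z$. By Lemma \ref{ER} and \eqref{hom}, $\rH_*(Z(K))$ is free and concentrated in degree $m$. By Theorem \ref{A}, $Z(K)$ is $(m-1)$-connected. If $m\geq2$, the Hurewicz and Whitehead theorems show that it is $m$-spherical.

For $m\leq1$ we use that $\Gamma$ is pure, so that all minimal sets not in $K$ have $m+1$ elements. If $m=0$, then $K=2^T$ for some $T$, and $Z(K)$ is a disjoint union of contractible spaces.

If $m=1$, then $K$ is the clique complex of a graph with vertex set $I$. This graph has no induced cycle of length at least four, since $\rH_1(K_J)=0$ for all $J$. By Dirac's theorem \cite{Di}, every nonempty $J\subseteq I$ contains a vertex $v$ whose set $N$ of neighbours in $J$ is a clique. Then
\[
Z(K_J)=Z(K_{J\setminus v})\cup Z(2^{N\cup v}),\qquad Z(K_{J\setminus v})\cap Z(2^{N\cup v})=Z(2^N).
\]
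The spaces $Z(K_\emptyset)$, $Z(2^N)$ and $Z(2^{N\cup v})$ are homotopy equivalent to discrete sets. By induction on $|J|$ and the gluing lemma, every $Z(K_J)$ is homotopy equivalent to a graph. As $Z(K)$ is connected, it is $1$-spherical.

Conversely, suppose that $X$ is not contractible and that $\CC(\F)$ is $r$-spherical. Then all $\beta_J$ are nonzero and $\tau_X(\F)=m+1$. So \eqref{nonzero} forces $r=m$. By \eqref{hom}, every $\rH_*(K_J)$ with $J\neq\emptyset$ is free and concentrated in degree $m-1$. Now apply Lemma \ref{ER}.
\end{proof}

Write $P_T=G_{I\setminus T}$ for $T\subsetneq I$. We return to the examples of \cite[Section 3]{Br}, with the terminology used there.

\begin{corollary}
Let the groups $P_T$ be the standard parabolic subgroups of a group with a BN-pair and finite Weyl group, or its standard Levi subgroups, or the standard parabolic subgroups of $\Aut(F_n)$. Let $\mathcal T$ be a nonempty set of proper subsets of $I$.
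\begin{enumerate}
\item The family $\{P_T:T\in\mathcal T\}$ is $m$-generating if and only if every subset of $I$ with at most $m$ elements is contained in a member of $\mathcal T$.
\item Its coset complex is $r$-spherical for some $r$ if and only if the complex
$\{S\subseteq I:S\cup T\neq I\text{ for all }T\in\mathcal T\}$ is CM over $\Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take for $X$ the building, the opposition complex or the free factor complex, respectively. As explained in \cite[Section 3]{Br}, each has a facet as fundamental domain and is homotopy CM, by the Solomon--Tits theorem, \cite{vH} and \cite{HV}. Each contains a $d$-sphere as a subcomplex: an apartment, the pairs of opposite simplices of an apartment, or the flags of free factors spanned by subsets of one basis. So $X$ is not contractible, and Theorems \ref{A} and \ref{C} apply.
\end{proof}

Torsion does occur. Let $|I|=6$ and let $\mathcal T$ consist of the ten triangles of the six-vertex projective plane. The resulting family is $2$-generating, and by \eqref{hom} the second homology of its coset complex has $\St_I\otimes\Z/2$ as a direct summand.

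\section{Condition (H) is weaker than homotopy CM}\label{sec:ex1}

We prove Theorem \ref{D}(1). Let $A$ be a nontrivial finite perfect group, for example $\operatorname{Alt}_5$, and let $V$ be a set with four elements. For $\emptyset\neq U\subseteq V$, let $Y(U)$ be the set of families $g=(g^v_{ab})$ of elements of $A$, indexed by triples of distinct $v,a,b\in U$, such that
\[
g^v_{ab}g^v_{ba}=1,\qquad g^v_{ab}g^v_{bc}g^v_{ca}=1
\]
whenever the indices are distinct elements of $U$. We call the $g^v_{ab}$ the \emph{labels at $v$}. Thus $Y(U)$ is a point for $|U|\leq2$, a copy of $A^3$ for $|U|=3$, and a copy of $A^8$ for $U=V$.

Take one simplex with vertex set $U$ for each element of $Y(U)$, and glue these simplices by the restriction maps. The result is a pure $3$-dimensional regular cell complex $Y$ with four vertices and six edges. Let $X$ be its barycentric subdivision, which is a simplicial complex.

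The group $A^{12}$ of families $(n_{va})_{v\neq a}$ acts on $Y$ by $g^v_{ab}\mapsto n_{va}g^v_{ab}n_{vb}^{-1}$, and it is transitive on $Y(V)$. The group $\operatorname{Sym}(V)$ fixes the tetrahedron $\mathbf 1$ all of whose labels are $1$, and is transitive on its flags. So $G=A^{12}\rtimes\operatorname{Sym}(V)$ acts on $X$ with a facet as fundamental domain. The types $I=\{0,1,2,3\}$ are the dimensions of the cells of $Y$. The four vertex stabilisers have different indices, so $X$ is their coset complex.

\smallskip
\emph{Step 1: the link $\Lambda_v$ of a vertex $v$ of $Y$ has fundamental group $A$.}
Write $V=\{v,a,b,c\}$. The link has three vertices $va,vb,vc$, and its edges are the elements of $Y(vab)$, $Y(vbc)$ and $Y(vca)$. Three edges $e,f,h$, one from each set, bound a triangle if and only if
\[
e^v_{ab}f^v_{bc}h^v_{ca}=1 .
\]
Indeed, at each of $a,b,c$ they prescribe only two of the three labels, which is no constraint. So $\Lambda_v$ is connected, and parallel edges with the same label at $v$ are homotopic relative to their endpoints.

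Consequently $\pi_1(\Lambda_v)$ has generators $x_s,y_s,z_s$ for $s\in A$, with relations $x_1=y_1=1$ and $x_sy_tz_u=1$ whenever $stu=1$. These are equivalent to $x_s=y_s=z_{s^{-1}}^{-1}$ and $x_sx_t=x_{st}$. Hence $\pi_1(\Lambda_v)\cong A$, and $X$ is not homotopy CM. As $A$ is perfect, $H_1(\Lambda_v)=0$.

\smallskip
\emph{Step 2: the other links.}
The link of the edge $va$ in $Y$ is a bipartite multigraph on $Y(vab)\sqcup Y(vac)$ in which any two vertices on opposite sides are adjacent. So it is connected. The links in $X$ of vertices of types $1$, $2$ and $3$ are therefore, respectively, the suspension of a connected graph, the join of a circle with a nonempty discrete set, and a $2$-sphere. All three are simply connected. The link of an edge of $X$ is a complete bipartite graph, a hexagon, or the subdivided link of an edge of $Y$. So it is connected.

\smallskip
\emph{Step 3: $Y$ is simply connected and $H_2(Y)=0$.}
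The first claim holds because the $1$-skeleton lies in the tetrahedron $\mathbf 1$. For the second it suffices to show that $H^2(Y;B)=0$ for every abelian group $B$. A $2$-cocycle consists of functions $f_U\colon Y(U)\to B$, for $|U|=3$, with $\sum_U\pm f_U(g|_U)=0$ for all $g\in Y(V)$.

Choose $v\in V$ and fix all labels at the other three vertices. The term with $v\notin U$ is then constant, and the equation takes the form
\[
\phi_1(s)+\phi_2(t)+\phi_3(u)=\text{constant}\qquad\text{whenever }stu=1 .
\]
Subtract constants so that $\phi_i(1)=0$. Then $\phi_1(s)=\phi_2(s)=-\phi_3(s^{-1})$, and $\phi_1$ is a homomorphism $A\to B$. It is zero because $A$ is perfect. Hence no $f_U$ depends on the label at $v$. As $v$ was arbitrary, every $f_U$ is constant. So the cocycle is pulled back from a cocycle on the simplex with vertex set $V$, and it is a coboundary.

Steps 1--3 show that $X$ is CM over $\Z$.

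\smallskip
\emph{Step 4: $Z_2$ is simply connected.}
Let $W=X_{\{1,2,3\}}$. By Lemmas \ref{model} and \ref{attach}, $W$ is homotopy equivalent to $Z_2$ with cones attached on the links of the vertices of types $1$, $2$ and $3$. These links are simply connected by Step 2. So it suffices to show that $W$ is simply connected.

The complex $W$ is obtained from the connected graph $X_{\{1,2\}}$ by attaching, for each tetrahedron of $Y$, a cone on a connected subgraph. The cone $W_0$ belonging to $\mathbf 1$ is contractible and contains all six vertices of type $1$. For $e\in Y(vab)$, let $\gamma^v_{ab}(e)$ be the edge path $va,\,e,\,vb$. The classes of these paths generate $\pi_1(W/W_0)\cong\pi_1(W)$.

The path $\gamma^v_{ab}(e)$ is an edge of $\Lambda_v$, whose subdivision is a subcomplex of $W$. By Step 1, its class depends only on the label $e^v_{ab}$. In particular the class is trivial if that label is $1$, since the path is then homotopic to one in $W_0$. In general we may, without changing the class, take the labels of $e$ at $a$ and $b$ to be $1$. Cancelling a backtrack gives
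\[
\gamma^v_{ab}(e)\simeq\gamma^a_{vb}(e)\,\gamma^b_{av}(e),
\]
and both factors on the right are trivial. So $W$ is simply connected. By \eqref{Zr}, (H) holds. \qed

\smallskip
By Theorem \ref{A}, every subfamily $\mathcal H'\subseteq\cP_0$ in this example is $(|\mathcal H'|-1)$-generating. Equivalently, every $X_J$ is $(|J|-2)$-connected. Moreover $X$ is the order complex of a pure poset. Both \cite[Theorem 2.12(2)]{Br} and the homotopy version of \cite[Theorem 5.2]{BWW} would therefore assert that $X$ is homotopy CM, contrary to Step 1. The proof in \cite[Appendix I]{BWW} uses the statement that a space is $(n-1)$-connected if its suspension is $n$-connected. This fails for $\Lambda_v$ with $n=2$. The homological versions of those results, and Br\"uck's main theorem, are not affected.

\section{A non-shellable homotopy CM coset complex}

We prove Theorem \ref{D}(2). Recall that a finite pure complex is \emph{shellable} if its facets can be ordered so that each facet after the first meets the union of the earlier ones in a nonempty union of codimension one faces.

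Let $\Omega$ be the set of quadruples $(a_1,a_2,a_3,a_4)$ of distinct points of $\mathbb F_5\cup\{\infty\}$ such that
\[
\frac{(a_1-a_2)(a_3-a_4)}{(a_1-a_4)(a_3-a_2)}=-1 ,
\]
that is, such that the pairs $\{a_1,a_3\}$ and $\{a_2,a_4\}$ are harmonic. Any three entries determine the fourth, and $\operatorname{PGL}_2(5)$ acts simply transitively on $\Omega$. So $|\Omega|=120$. The set $\Omega$ is also invariant under the dihedral group $\operatorname{Dih}_8$ of order $8$ acting on the four positions.

Define a regular cell complex $Y$ as follows. It has four vertices $y_i$, for $i\in\Z/4$. For each $i$ and each $a\in\mathbb F_5\cup\{\infty\}$ it has an edge $x_i(a)$ from $y_i$ to $y_{i+1}$. For each element of $\Omega$ it has a square with boundary $x_1(a_1)x_2(a_2)x_3(a_3)x_4(a_4)$. Thus $Y$ has $4$ vertices, $24$ edges and $120$ squares, and two distinct squares share at most two edges.

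Let $X$ be the barycentric subdivision of $Y$. The group $G=\operatorname{PGL}_2(5)\times\operatorname{Dih}_8$, of order $960$, acts simply transitively on the flags of $Y$. So a facet of $X$ is a fundamental domain, and $X$ is the coset complex of three subgroups of indices $4$, $24$ and $120$.

\smallskip
\emph{Step 1: the vertex links of $X$ are connected.}
The link of the centre of a square is an $8$-cycle. The link of the midpoint of an edge is a complete bipartite graph. The link of $y_{i+1}$ is a subdivision of a multigraph in which $x_i(a)$ and $x_{i+1}(b)$ are adjacent whenever $a\neq b$.

\smallskip
\emph{Step 2: $X$ is simply connected.}
Use the spanning tree of $Y$ formed by $x_1(\infty)$, $x_2(1)$ and $x_3(0)$, and put $t=x_3(2)\in\pi_1(Y)$. We have $(\infty,a,b,c)\in\Omega$ if and only if $a+c=2b$ and $a\neq c$. Each such triple $(a,b,c)$ gives a relation $x_2(a)x_3(b)x_4(c)=1$. Reading the following table row by row, each relation determines one new generator.
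\[
\begin{array}{lll}
(1,0,4)\colon\ x_4(4)=1, & (1,2,3)\colon\ x_4(3)=t^{-1}, & (2,0,3)\colon\ x_2(2)=t,\\
(0,2,4)\colon\ x_2(0)=t^{-1},\quad & (2,3,4)\colon\ x_3(3)=t^{-1},\quad & (0,4,3)\colon\ x_3(4)=t^{2},\\
(1,3,0)\colon\ x_4(0)=t, & (1,4,2)\colon\ x_4(2)=t^{-2}, & (0,3,1)\colon\ x_4(1)=t^{2},\\
(3,0,2)\colon\ x_2(3)=t^{2}, & (4,0,1)\colon\ x_2(4)=t^{-2}, & (0,1,2)\colon\ x_3(1)=t^{3}.
\end{array}
\]
The triple $(2,4,1)$ now gives $t^5=1$. The quadruples $(0,1,3,2)$ and $(0,2,1,4)$ lie in $\Omega$, and they give $x_1(0)t^{-3}=1$ and $x_1(0)t^4=1$. Hence $t^7=1$, and so $t=1$.

Thus $x_i(a)=1$ for $i\in\{2,3,4\}$ and $a\in\mathbb F_5$. The translates $(a,a+1,a+3,a+2)\in\Omega$ give $x_1(a)=1$ for $a\in\mathbb F_5$. Finally, any square containing $x_i(\infty)$ shows that $x_i(\infty)=1$. So $\pi_1(Y)=1$. By Steps 1 and 2, $X$ is homotopy CM.

\smallskip
\emph{Step 3: $X$ is not shellable.}
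The argument is in the spirit of Hachimori's criterion for $2$-complexes \cite{Ha}. Suppose that $X$ has a shelling. Call a triangle \emph{closing} if each of its edges lies in an earlier triangle. Adding a closing triangle raises the Euler characteristic by one. Adding any other triangle after the first leaves it unchanged. So the number of closing triangles is
\[
\chi(Y)-1=4-24+120-1=99 .
\]
Hence there is a set $\mathcal S$ of $21$ squares of $Y$ which contain no closing triangle.

Let $\mathcal S'$ be a nonempty subset of $\mathcal S$. Among the triangles lying in squares of $\mathcal S'$, take the last one in the shelling. It is not closing, so it has an edge which lies in none of the other such triangles. This edge is not interior to a square, because an interior edge lies in two triangles of that square. It is therefore half of an edge of $Y$ which lies in exactly one square of $\mathcal S'$.

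Removing such squares one at a time, we can order $\mathcal S$ as $s_1,\dots,s_{21}$ so that each $s_j$ has an edge lying in no earlier square. The square $s_1$ has four edges, and $s_2$ has at least two further edges. So $Y$ has at least $4+2+19=25$ edges. This is a contradiction, since $Y$ has $24$ edges.

\smallskip
For $d>2$, take the join of $X$ with $d-2$ copies of $S^0$, with the group $G\times(\Z/2)^{d-2}$. This is again a homotopy CM coset complex. It has $X$ as a link, and links in shellable complexes are shellable. So it is not shellable. \qed

\end{document}
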